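# Six-coloring the Poisson–Voronoi map by counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that the planar Poisson–Voronoi map has a deterministic isometry-equivariant proper 6-coloring, a theorem of Angel, Benjamini, Gurel-Gurevich, Meyerovitch and Peled. The proof rests on Euler's formula and a crude bound on volume growth. It uses no percolation, no multiscale decomposition, no ergodic theory and no coloring theorem for planar graphs.

## 1. The result and earlier work

Let $V$ be a unit-intensity Poisson process in $\mathbb R^2$. Its *Delaunay graph* $G$ joins two points of $V$ when their Voronoi cells meet. Almost surely no four points are cocircular, so cells that meet share a side and $G$ is planar.

**Theorem 1** ([1, Theorem 1.1]). *There is a measurable deterministic rule assigning to $V$ a coloring $c_V:V\to\{1,\dots,6\}$ that is almost surely a proper coloring of $G$ and satisfies $c_{\gamma V}(\gamma v)=c_V(v)$ for every isometry $\gamma$ of the plane.*

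**Known proofs.**

- Angel, Benjamini, Gurel-Gurevich, Meyerovitch and Peled [1] repeatedly delete vertices of degree at most five and then color in reverse order. They need a quantitative analysis of the subgraph that survives, regularity of the law of cell areas, and two reductions to dependent percolation.
- Timár [2] obtains five colors for a larger class of random maps. He uses the four color theorem, an equivariant hierarchy of well-separated induced cycles, and a surgery that makes these cycles even.
- Hsu, Sium and Thornton [3] obtain five colors for all locally finite, hyperfinite, measure-preserving planar graphs. They combine a hierarchy of connected pieces (a "toast") with a deep list-coloring theorem of Postle and Thomas.

**What is new.** The contribution is the proof, which is complete in Sections 2–4. Deleting vertices of degree at most five gets stuck on the triangular lattice, and the hardest part of [1] is to rule out similar behavior in $G$. We also allow one four-vertex configuration to be deleted. A single counting inequality, (1) below, then holds in *every* locally finite planar graph. It shows both that each vertex is deleted and that the deletions can be reversed. Apart from a way to break ties, all we need from the Poisson process is that balls about each fixed vertex grow subexponentially.

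We do not improve on the five colors of [2, 3]. We neither use nor reprove the auxiliary result of [1] that the 6-core of $G$ is empty. Section 5, which is not needed for Theorem 1, recovers the exponential tail for the coding radius noted in [1].

**Sources of the ideas.** Parallel deletion is a standard method in distributed coloring [4]. It was combined with Brooks-type configurations to 6-color finite planar graphs by Aboulker, Bonamy, Bousquet and Esperet [5] and by Chechik and Mukhtar [6]. Our deletion rule is a pared-down version of the "removable cycles" of [6], and Lemma 2 is a small case of degree-choosability [7]. Greedy selection by integer labels is as in [8].

Bernshteyn [9, Theorem 3.15] used distributed algorithms to 5-color planar Borel graphs of uniformly subexponential growth. That hypothesis forces bounded degree, so it fails for $G$. Our argument needs no uniformity.

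## 2. Two lemmas

All graphs are simple, and $|H|$ is the number of vertices of $H$. A *diamond* is $K_4$ minus an edge. Call a set $D$ of vertices *reducible in $H$* if it consists of either

- one vertex of degree at most 5 in $H$, or
- four vertices of degree 6 in $H$ that induce a diamond.

**Lemma 2.** *Let $D$ be reducible in $H$. However the neighbors of $D$ in $H-D$ are colored from $\{1,\dots,6\}$, we can color $D$ from $\{1,\dots,6\}$ so that every edge of $H$ meeting $D$ has differently colored ends.*

*Proof.* This is clear for a single vertex. Otherwise write $D=\{x,y,a,b\}$ with $x,y$ nonadjacent. We can choose lists of two colors for each of $x,y$, and of three colors for each of $a,b$, that avoid the colors of their respective outside neighbors.

If the lists of $x$ and $y$ intersect, give $x$ and $y$ the same color. If not, these lists hold four colors in total, so we can color $x$ and $y$ with one of them avoiding the list of $a$. In both cases $x$ and $y$ use at most one color from the list of $a$. Now color $b$, and then $a$. ∎

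**Lemma 3.** *In a finite planar graph $F$, at least $|F|/31$ vertices belong to reducible sets.*

*Proof.* We may assume $|F|\ge7$, since otherwise all degrees are at most 5. Add edges to make $F$ a triangulation $T$, and write $d(v)\ge3$ for degrees in $T$. Put
$$L=\{v:\deg_F v\le5\},\qquad A=\{v:d(v)\ge7\}.$$
Euler's formula gives $\sum_v(d(v)-6)=-12$. Negative terms come only from $L$, and each is at least $-3$. Hence $\sum_{v\in A}(d(v)-6)\le3|L|$. Since $d+1\le8(d-6)$ for $d\ge7$, the number of vertices that lie in $L\cup A$ or are adjacent to it in $T$ is at most
$$\sum_{v\in A}(d(v)+1)+7|L\setminus A|\le31|L|.$$

Let $u$ be any other vertex. Then $u$ and its $T$-neighbors have degree 6 in both $T$ and $F$, so all their $T$-edges belong to $F$. The neighbors form a cycle $u_1\dots u_6$. The chords $u_1u_3$ and $u_2u_4$ cannot both be present, as they would give a subdivision of $K_5$. So one of $\{u,u_1,u_2,u_3\}$ and $\{u,u_2,u_3,u_4\}$ is reducible in $F$.

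Thus $|F|\le31|L|+M$, where $M$ counts the vertices in reducible diamonds. The number of vertices in reducible sets is $|L|+M$. ∎

## 3. The coloring

This section is deterministic. Write $B_r(o)$ for the set of vertices within graph distance $r$ of $o$ in $G$.

**Proposition 4.** *Let $G$ be a locally finite planar graph with $\frac1r\log|B_r(o)|\to0$ for each vertex $o$. Let $\rho$ label the vertices by natural numbers, so that distinct vertices within distance 5 have distinct labels. Then the procedure below, which depends only on $(G,\rho)$, properly 6-colors $G$.*

*Proof.* **Step 1: delete.** Say that two vertex sets *touch* if they intersect or are joined by an edge. Give each finite set $D$ the *priority*
$$p(D)=\sum_{v\in D}2^{\rho(v)}.$$
The union of two touching reducible sets has diameter at most 5, so $\rho$ is injective on it. Hence distinct touching reducible sets have distinct priorities.

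Put $G_0=G$. In *round* $t=0,1,2,\dots$ do the following. For $i=0,1,2,\dots$ in turn, select all reducible sets of $G_t$ that have priority $i$ and touch no set selected earlier in this round. Then delete all the selected sets, leaving an induced subgraph $G_{t+1}$.

No two sets selected in round $t$ touch. Every reducible set of $G_t$ touches one of them, possibly itself.

**Step 2: count.** Fix a vertex $o$, write $B_r=B_r(o)$, and put $\varepsilon=10^{-4}$. We claim that for all $t,r\ge0$,
$$|G_{t+1}\cap B_r|\le(1-\varepsilon)\,|G_t\cap B_{r+1}|.\tag{1}$$

Let $F$ be the graph induced on $G_t\cap B_{r+1}$, and let $Z$ be the set of its vertices that are not in $G_{t+1}\cap B_r$. We must show that $|Z|\ge\varepsilon|F|$.

Let $D$ be reducible in $F$. If $D\not\subset B_r$, then $D$ meets $Z$. If $D\subset B_r$, its vertices have the same degrees in $F$ as in $G_t$, so $D$ is reducible in $G_t$. Then some vertex deleted in round $t$ lies in $D$ or is adjacent to $D$. That vertex belongs to $Z$ and has degree at most 6 in $F$.

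In both cases, each vertex of $D$ is reached from $Z$ by a path of length at most 3 whose vertices all have degree at most 6 in $F$. At most $1+6+6^2+6^3=259$ such paths start at any one vertex. Lemma 3 now gives $259|Z|\ge|F|/31$, which proves (1).

Applying (1) $t$ times gives
$$|G_t\cap B_{3t}|\le(1-\varepsilon)^t\,|B_{4t}|.\tag{2}$$
The right side tends to zero. So for some $t$, depending on $o$,
$$G_t\cap B_{3t}(o)=\varnothing.\tag{3}$$
In particular every vertex is deleted, and the selected sets partition the vertices of $G$.

**Step 3: color.** For selected sets, write $D\to D'$ if they touch and $D'$ is selected in a later round than $D$. Fix a selected set $D_0$ and a vertex $o\in D_0$, and take $t$ as in (3).

Suppose there were a chain $D_0\to D_1\to\dots\to D_t$. Rounds increase along it, so $D_t\subset G_t$. Each $D_j$ has diameter at most 2, so $D_t$ meets $B_{3t}(o)$. This contradicts (3). Hence every selected set has finite *height*, defined as the greatest length of a chain starting from it.

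Color the selected sets by induction on height. If $D$ is selected in round $s$, its neighbors in $G_s-D$ lie in sets $D'$ with $D\to D'$, so they are already colored. Color $D$ by Lemma 2 with $H=G_s$. Among the valid colorings take the lexicographically first, with the vertices of $D$ ordered by $\rho$.

Finally, consider any edge of $G$, and let $s$ be the first round in which one of its ends is deleted. The edge lies in $G_s$ and meets a set selected in round $s$. Its ends therefore have different colors. ∎

## 4. Proof of Theorem 1

We check that Proposition 4 almost surely applies to the Delaunay graph.

**Growth.** For $z\in\mathbb Z^2$, the disc of radius $\sqrt{|z|}$ about $z$ misses $V$ with probability $e^{-\pi|z|}$. These probabilities are summable. By the Borel–Cantelli lemma there is almost surely a finite $K\ge0$ such that
$$\operatorname{dist}(x,V)\le K+\sqrt{|x|}\qquad\text{for all }x\in\mathbb R^2.$$
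Let $u,v$ be adjacent, and let $x$ lie in both of their cells. Then $s=|x-u|=|x-v|=\operatorname{dist}(x,V)$ satisfies
$$s\le K+\sqrt{|u|+s}\le K+\sqrt{|u|}+\frac{s+1}{2}.$$
Consequently
$$|v|\le|u|+2s\le|u|+4\sqrt{|u|}+4K+2\le\bigl(\sqrt{|u|}+K+2\bigr)^2.$$
So $\sqrt{|\cdot|}$ increases by at most $K+2$ along an edge. For each $o\in V$, the ball $B_r(o)$ therefore lies in a disc of radius $O(r^2)$ about the origin. By the strong law of large numbers, the disc of radius $R$ about the origin contains $O(R^2)$ points. Thus $G$ is locally finite and $|B_r(o)|=O(r^4)$.

**Labels.** Let $d_1(v)<d_2(v)$ be the distances from $v$ to the nearest and second nearest other points of $V$. Almost surely, distinct pairs of points are at distinct distances. So for $v\ne w$, the equality $d_i(v)=d_i(w)$ forces $d_i(v)=|v-w|$, and this cannot hold for both $i=1,2$. Hence $v\mapsto(d_1(v),d_2(v))$ is injective.

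For integers $m\ge1$ put
$$q_m(v)=2^m\,3^{\lfloor md_1(v)\rfloor}\,5^{\lfloor md_2(v)\rfloor}.$$
Since $B_5(v)$ is finite, there is a least $m=m(v)$ such that $q_m(v)\ne q_m(w)$ for all $w\in B_5(v)\setminus\{v\}$. Set $\rho(v)=q_{m(v)}(v)$. If $\rho(v)=\rho(w)$, then $m(v)=m(w)$, so either $w=v$ or $w\notin B_5(v)$.

**Conclusion.** Proposition 4 gives a proper 6-coloring. Both $G$ and $\rho$ are defined from distances alone, so the coloring commutes with all isometries. It is measurable because every step is specified by countably many Borel conditions.

The construction applies to all infinite configurations with distinct distances whose Delaunay graph satisfies the hypotheses of Proposition 4. These form an isometry-invariant Borel set of probability one. Outside that set, give every point color 1. ∎

## 5. Supplement: exponential tails

The proof of Theorem 1 is complete. Here we show that a change of priorities also gives the locality estimate noted in [1]. Let $V_R=\{v\in V:|v|\le R\}$, and let $o$ be the point of $V$ nearest the origin. Below, $C$ and $c$ are positive absolute constants that may change from line to line.

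**Proposition 5.** *The priorities can be chosen so that, for every $R$, the color of $o$ is determined by $V_R$ on an event that depends only on $V_R$ and has probability at least $1-Ce^{-cR}$.*

*Proof.* **Smaller priorities.** Section 3 only requires that, in each round, distinct touching reducible sets have distinct priorities. Since their vertices have degree at most 6, each reducible set of $G_t$ touches at most $\Delta$ others, where $\Delta$ is an absolute constant.

We use the reduction of Cole and Vishkin [10]. For each other reducible set $D'$ touching $D$, record the number $2j+b$, where $j$ is the lowest binary position at which $p(D)$ and $p(D')$ differ and $b$ is the digit of $p(D)$ there. Let $S(D)$ be the set of recorded numbers. The number recorded for $D'$ is not in $S(D')$, so $S(D)\ne S(D')$.

Fix a list of the subsets of $\mathbb N$ of size at most $\Delta$, in order of their largest element. Replace $p(D)$ by the position of $S(D)$ in this list. Priorities at most $N$, where $N\ge2$, become priorities at most $(C\log N)^\Delta$. In each round, apply this reduction four times before selecting.

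**The event.** We may assume that $R$ is large. Require that:

1. $|V_R|\le4R^2$;
2. every $x$ with $|x|\le R/2$ is within $\sqrt R$ of $V_R$;
3. the distances of any two distinct pairs of points of $V_R$ differ by at least $e^{-R}$.

Condition 1 fails with probability at most $e^{-cR^2}$, by the Poisson tail bound. Condition 2 fails with probability at most $CRe^{-R/4}$, as one sees by covering the disc with squares of side $\sqrt R/2$. A violation of condition 3 involves three or four points. Given the others, one of them must lie in an annulus of area at most $CRe^{-R}$. The expected number of violations is therefore at most $CR^7e^{-R}$.

**Locality.** Assume conditions 1–3. By condition 2 and convexity, the cell of any $v\in V_{R/3}$ lies within $\sqrt R$ of $v$. Its neighbors, of which there are at least three, lie within $2\sqrt R$ of $v$. So $V_R$ determines these neighbors and the values $d_1(v),d_2(v)\le2\sqrt R$.

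Put $k=\lfloor\sqrt R/10\rfloor$. Then $B_k(o)\subset V_{R/3}$, and $V_R$ determines the graph and the labels on $B_{k-5}(o)$. There, condition 3 gives $m(v)\le\lceil e^R\rceil$, so the original priorities are at most $\exp\exp\exp(CR)$. After four reductions, the priorities of sets in $B_{k-C}(o)$ are at most $P=(\log R)^C$.

Whether a set is selected depends only on chains of touching sets with decreasing priorities. Within this ball, each round therefore uses information only from graph distance at most $CP$.

Choose $t=O(\log R)$ with $4R^2(1-\varepsilon)^t<1$. Since $4t\le k$, condition 1 and (2) give (3). By Step 3, the color of $o$ is then determined by the labeled graph on $B_{3t+2}(o)$ and the sets selected there in the first $t$ rounds. These are determined by the labeled graph on $B_{CtP}(o)$. As $tP=o(k)$, they are determined by $V_R$. ∎
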